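# A short proof of the Bettin–Chandee–Radziwiłł mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettin, Chandee and Radziwiłł evaluated the mean square of $\zeta(\frac12+it)$ times an arbitrary Dirichlet polynomial of length $T^\theta$ with $\theta<17/33$. Their proof rests on a separate paper on trilinear forms with Kloosterman fractions. We give a short proof of the whole theorem, including the trilinear estimate it needs, starting from Weil's bound for Kloosterman sums.

## 1. Introduction

Fix a smooth function $\phi$ supported in $[1,2]$. Let $T\ge2$, and let $A(s)=\sum_{n\le N}a_nn^{-s}$ with $a_n\ll_\varepsilon n^\varepsilon$. Put

$$I=\int_{\mathbb R}\big|\zeta(\tfrac12+it)A(\tfrac12+it)\big|^2\phi(t/T)\,dt,$$

$$\mathcal M=\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]}\int_{\mathbb R}\Big(\log\frac{|t|\,(m,n)^2}{2\pi mn}+2\gamma\Big)\phi(t/T)\,dt .$$

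The main theorem of Bettin, Chandee and Radziwiłł [BCR, Theorem 1] states that

$$I=\mathcal M+O\big(T^{3/20+\varepsilon}N^{33/20}+T^{1/3+\varepsilon}\big)\qquad(N=T^\theta,\ \theta<17/33).$$

We prove it in the following slightly stronger form.

**Theorem 1.** *Fix $0<\theta<14/27$ and $7/10\le\sigma\le1$. For $1\le N\le T^\theta$,*

$$I=\mathcal M+O\big(T^{1-\sigma+\varepsilon}N^{2\sigma-1/20}\big).$$

Taking $\sigma=17/20$ gives the error $T^{3/20+\varepsilon}N^{33/20}$. Since $17/33<14/27$, this contains the theorem of [BCR]. Taking $\sigma=7/10$ gives the error $T^{3/10+\varepsilon}N^{27/20}$, which is $o(T)$ throughout the stated range.

### Previous work

Balasubramanian, Conrey and Heath-Brown [BCH] obtained the asymptotic formula for $\theta<1/2$. Motohashi [M] gave a more accessible proof by Atkinson's method [A].

The known proofs for $\theta>1/2$ use bounds for forms in the Kloosterman fractions $e(k\overline m/n)$, based on the amplification method of Duke, Friedlander and Iwaniec [DFI]. The proof in [BCR] quotes the trilinear bound of Bettin and Chandee [BC]. Using the spectral theory of automorphic forms, Dong, Robles and Zeindler [DRZ] recently reached $\theta<14/27$, and Pascadi [P] reached $\theta<207/389$. Pascadi also notes that Weil's bound alone improves the estimate of [BC] in the $k$-aspect. We therefore claim no novelty for the range or the exponents in Theorem 1. The contribution is the proof.

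### What is new

Much of the length of the existing trilinear estimates comes from common factors among the variables.

- In [BC], one first restricts to squarefree integers and carries an auxiliary modulus. One then separates cases according to several greatest common divisors.
- In [DRZ], common factors are handled by a random decomposition of the coefficients and an operator inequality.
- In [P], they are handled by an extra decomposition into residue classes and a box decomposition. The passage from Kloosterman fractions to Kloosterman sums occupies twenty pages.

These papers prove more general or stronger estimates than are needed here. We show that for the theorem of [BCR], all of this case analysis can be omitted.

The reason is that, in the final exponential sum, every troublesome prime divides a single integer $P$ that does not depend on the summation variables. We make no attempt to evaluate the sum at those primes, and use only that their contribution is bounded and periodic. By Parseval's identity, *any* bounded factor of period $R$ costs at most $R^{1/2}$ in the completion method. This is what Weil's bound would have cost, so nothing is lost. The trilinear estimate then reduces to two applications of Cauchy–Schwarz, a divisor count and one exponential sum (Section 2).

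We also shorten the passage from $I$ to the trilinear form (Sections 3 and 4). Atkinson's dissection, applied with a band-limited weight, gives the main term and the trilinear form in one formula. The weight in that formula depends only on $k/(mn)$, so one Mellin transform separates the variables. This replaces the approximate functional equation, the Taylor expansions and the threefold partition of unity in [BCR]. It also removes the term $T^{1/3+\varepsilon}$.

The framework of the proof is due to others. Amplification and the switch to the complementary divisor $d$ come from [DFI]. Keeping $d$ inside the second Cauchy–Schwarz inequality was carried out in [BC]. Three further devices that we use appear in [P, §§1.3–1.4]: amplifying by residue classes (credited there to Maynard), working modulo a multiple of $m$, and keeping both numerators inside. Section 3 follows the method of [A] and [M].

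### Conventions and quoted results

We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function, and $\|\cdot\|$ for the $\ell^2$ norm. In a fraction $\overline m/n$, the bar denotes the inverse modulo the denominator. The value of $\varepsilon>0$ may change from line to line, and $B$ denotes an arbitrarily large constant.

The only deep result we quote is Weil's bound [IK, Corollary 11.12]: if $(c,q)=1$ and $h\in\mathbb Z$, then

$$\Big|\sum_{x\bmod q,\ (x,q)=1}e\Big(\frac{c\overline x+hx}{q}\Big)\Big|\le\tau(q)q^{1/2}.\tag{1}$$

Otherwise we use only basic Fourier analysis, the functional equation of $\zeta$, the divisor bound, Chebyshev's estimate for primes, and the elementary reciprocity law

$$\frac{\overline m}{n}+\frac{\overline n}{m}\equiv\frac1{mn}\pmod 1.\tag{2}$$

## 2. Kloosterman fractions

**Lemma 2.** *Let $b,c,D,q$ be integers with $1\le q\le X$ and $(cD,q)=1$. Let $\psi:\mathbb Z\to\mathbb C$ have period $R$ and satisfy $|\psi|\le1$. If $J$ is a set of at most $X$ consecutive integers, then*

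$$\sum_{\substack{t\in J\\(b+Dt,q)=1}}\psi(t)\,e\Big(\frac{c\,\overline{(b+Dt)}}{q}\Big)\ll X^{1+\varepsilon}(R/q)^{1/2}.$$

*Proof.* Write $\psi(t)=\sum_{j\bmod R}\psi_je(jt/R)$. Parseval and Cauchy–Schwarz give $\sum_j|\psi_j|\le R^{1/2}$.

Extend the other factor by zero where $(b+Dt,q)>1$, and write it as $\sum_{h\bmod q}\kappa_he(ht/q)$. The substitution $x=b+Dt$ and (1) give $|\kappa_h|\le\tau(q)q^{-1/2}$.

Finally, summing geometric series shows that, for every real $\xi$,

$$\sum_{h\bmod q}\Big|\sum_{t\in J}e\big((\xi+h/q)t\big)\Big|\ll X+q\log 2q.$$

Apply this with $\xi=j/R$ and combine the three bounds. ∎

**Proposition 3.** *Let $1\le K\le X^{1/14}$, and let $V(x)=\sum_{1\le k\le K}\nu_ke(kx)$ with $|\nu_k|\le1$. For all complex sequences $\alpha,\beta$ and either sign,*

$$\sum_{\substack{m,n\le X\\(m,n)=1}}\alpha_m\beta_nV\Big(\pm\frac{\overline m}{n}\Big)\ll\|\alpha\|\,\|\beta\|\,K^{7/10}X^{19/20+\varepsilon}.$$

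*Proof.* We may assume that $X$ is large and $\|\alpha\|=\|\beta\|=1$.

The terms with $\min(m,n)\le X^{1/2}$ contribute $O(KX^{3/4})$ trivially. In the other terms, (2) gives $V(\pm\overline m/n)=V(\mp\overline n/m)+O(K^2/X)$, so we may interchange $m$ and $n$ at a total cost of $O(K^2)$. Both errors are acceptable. Complex conjugation interchanges the two signs. It therefore suffices to treat the plus sign and the range $X^{1/2}<n<m\le X$.

Put $F(m,n)=\beta_nV(\overline m/n)$ for coprime $m,n$ in this range, and $F(m,n)=0$ otherwise. Define $L=X^{1/10}K^{-2/5}$, so that

$$K\le X^{1/14}\le L,\qquad K^2L^5=X^{1/2}.\tag{3}$$

By Cauchy–Schwarz, it is enough to show that

$$C:=\sum_{m\le X}\Big|\sum_nF(m,n)\Big|^2\ll \frac{KX^{2+\varepsilon}}{L}=K^{7/5}X^{19/10+\varepsilon}.$$

**Step 1: amplification.** Let $\mathcal L$ be the set of primes in $(L,2L]$. An integer $m\le X$ is divisible by fewer than $14$ of them. Hence the set $\mathcal L_m=\{\ell\in\mathcal L:\ell\nmid m\}$ has $\gg L/\log L$ elements. Sort the pairs $(\ell,n)$ by the residue of $\ell n$ modulo $2m$:

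$$|\mathcal L_m|\sum_nF(m,n)=\sum_{x\bmod 2m}\ \sum_{\substack{\ell\in\mathcal L_m,\ n\\ \ell n\equiv x\ (2m)}}F(m,n).$$

Cauchy–Schwarz in $x$ gives

$$C\ll\frac{X^{1+\varepsilon}}{L^2}\sum_{m\le X}\ \sum_{\ell_1,\ell_2\in\mathcal L_m}\ \sum_{\substack{n_1,n_2\\ \ell_1n_1\equiv\ell_2n_2\ (2m)}}F(m,n_1)\overline{F(m,n_2)}.$$

Write

$$\ell_1n_1-\ell_2n_2=2dm.\tag{4}$$

Since $0<\ell_in_i<2Lm$, we have $|d|<L$. Let $\Sigma_0$ and $\Sigma_1$ be the parts of the triple sum with $d=0$ and $d\ne0$. We must show that each is $O(KLX^{1+\varepsilon})$.

When $d=0$, the pair $(\ell_1,n_1)$ leaves $O(X^\varepsilon)$ choices for $(\ell_2,n_2)$, and conversely. Hence

$$\Sigma_0\ll LX^\varepsilon\sum_{m,n}|F(m,n)|^2\ll LX^\varepsilon\sum_{X^{1/2}<n\le X}|\beta_n|^2\,\frac Xn\sum_{x\bmod n}|V(x/n)|^2\ll KLX^{1+\varepsilon}.$$

The last step is Parseval's identity, which applies because $n>K$.

**Step 2: eliminating $m$ and $\beta$.** Suppose that $d\ne0$. Then $\ell_1\nmid2dm$, so $\ell_1\ne\ell_2$ by (4). Also $\overline{n_2}\equiv\ell_2\overline{\ell_1n_1}\pmod m$. Since $mn_i>X$, two applications of (2) give

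$$\frac{\overline m}{n_2}\equiv-\frac{\ell_2\overline{\ell_1n_1}}{m}+O(1/X)\equiv\frac{\ell_2\overline m}{\ell_1n_1}+O(1/X)\pmod1.$$

Thus, for $1\le k_1,k_2\le K$,

$$e\Big(\frac{k_1\overline m}{n_1}-\frac{k_2\overline m}{n_2}\Big)=e\Big(\frac{h\overline m}{\ell_1n_1}\Big)+O(K/X),\qquad h:=k_1\ell_1-k_2\ell_2.$$

Let $\Lambda$ be the set of tuples $\lambda=(\ell_1,\ell_2,d,k_1,k_2)$ with distinct $\ell_1,\ell_2\in\mathcal L$, with $0<|d|<L$, and with $1\le k_1,k_2\le K$. Then $|\Lambda|\ll K^2L^3$. For $\lambda\in\Lambda$ define

$$\Phi_\lambda(n_1,n_2)=e\Big(\frac{h\overline m}{\ell_1n_1}\Big),\qquad m:=\frac{\ell_1n_1-\ell_2n_2}{2d},$$

provided that

$$m\in\mathbb Z,\qquad(m,\ell_1n_1)=1,\qquad X^{1/2}<n_i<m\le X\quad(i=1,2).\tag{5}$$

Otherwise put $\Phi_\lambda(n_1,n_2)=0$. The remaining condition in $\Sigma_1$, namely $(m,\ell_2n_2)=1$, follows from (4) and (5). Since $\sum_{n_1,n_2\le X}|\beta_{n_1}\beta_{n_2}|\le X$, we obtain

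$$\Sigma_1=\sum_{n_1,n_2}\beta_{n_1}\overline{\beta_{n_2}}\sum_{\lambda\in\Lambda}\nu_{k_1}\overline{\nu_{k_2}}\,\Phi_\lambda(n_1,n_2)+O(K^3L^3).$$

The error is $O(KLX)$ by (3). By Cauchy–Schwarz in $(n_1,n_2)$, it remains to prove that

$$\sum_{\lambda,\lambda'\in\Lambda}|\langle\Phi_\lambda,\Phi_{\lambda'}\rangle|\ll K^2L^2X^{2+\varepsilon},\tag{6}$$

where $\langle\cdot,\cdot\rangle$ is the inner product on $\ell^2(\mathbb N^2)$. Attach to $\lambda$ the *frequency* $r(\lambda)=dh/(\ell_1\ell_2)$.

**Step 3: equal frequencies.** The distinct primes $\ell_1,\ell_2$ exceed $|d|$, $k_1$ and $k_2$. So $h\neq0$, and the fraction $dh/(\ell_1\ell_2)$ is in lowest terms. Its value therefore determines $\ell_1,\ell_2,d,h$ up to $O(X^\varepsilon)$ choices. These determine $k_1$ modulo $\ell_2$, hence $k_1$, and then $k_2$. Thus each frequency belongs to $O(X^\varepsilon)$ tuples.

For fixed $n_1$, the condition $m\in\mathbb Z$ fixes $n_2$ modulo $2|d|$. Hence $\|\Phi_\lambda\|^2\ll X^2/|d|$. Since $2|\langle\Phi_\lambda,\Phi_{\lambda'}\rangle|\le\|\Phi_\lambda\|^2+\|\Phi_{\lambda'}\|^2$, the pairs with $r(\lambda)=r(\lambda')$ contribute

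$$\ll X^\varepsilon\sum_{\lambda\in\Lambda}\frac{X^2}{|d|}\ll K^2L^2X^{2+\varepsilon}$$

to (6).

**Step 4: distinct frequencies.** We claim that

$$\langle\Phi_\lambda,\Phi_{\lambda'}\rangle\ll LX^{3/2+\varepsilon}\qquad\text{if }r(\lambda)\ne r(\lambda').\tag{7}$$

This will complete the proof of (6), because $|\Lambda|^2LX^{3/2}\ll K^4L^7X^{3/2}=K^2L^2X^2$.

Mark the quantities belonging to $\lambda'$ with a dash, and set

$$\Delta=dh\,\ell_1'\ell_2'-d'h'\ell_1\ell_2\ne0,\qquad P=2dd'\ell_1\ell_2\ell_1'\ell_2'\Delta.$$

Fix $n_1\le X$. Write $n_1=gq$, where every prime factor of $g$ divides $P$ and $(q,P)=1$.

The integers $n_2$ for which both $m$ and $m'$ are integers, if there are any, form a progression $n_2=b+Dt$ with $D=2\operatorname{lcm}(|d|,|d'|)$. In particular $(D,q)=1$. On this progression, $m$ and $m'$ are linear polynomials in $t$ with integer coefficients. The inequalities in (5), for $\lambda$ and $\lambda'$, restrict $t$ to a set $J$ of at most $X$ consecutive integers.

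By (4), we have $2dm\equiv-\ell_2n_2\pmod q$. So $(m,\ell_1n_1)=1$ holds exactly when $(m,\ell_1g)=1$ and $(n_2,q)=1$. In that case the Chinese remainder theorem gives

$$\frac{h\overline m}{\ell_1gq}\equiv\frac{h\,\overline{mq}}{\ell_1g}+\frac{h\,\overline{m\ell_1g}}{q}\equiv\frac{h\,\overline{mq}}{\ell_1g}-\frac{2dh\,\overline{\ell_1\ell_2gn_2}}{q}\pmod1.$$

The first fraction on the right and the condition $(m,\ell_1g)=1$ depend only on $t$ modulo $\ell_1g$. The same statements hold for $\lambda'$. Therefore, for $t\in J$,

$$\Phi_\lambda(n_1,n_2)\overline{\Phi_{\lambda'}(n_1,n_2)}=\psi(t)\,\mathbf 1_{(n_2,q)=1}\,e\Big(\frac{c\,\overline{n_2}}{q}\Big),\qquad c\equiv-2\Delta\,\overline{\ell_1\ell_2\ell_1'\ell_2'g}\pmod q.$$

Here $|\psi|\le1$, the function $\psi$ has period $\ell_1\ell_1'g\le4L^2g$, and $(c,q)=1$. By Lemma 2, the sum over $n_2$ is $O(LX^{1+\varepsilon}(g/q)^{1/2})$.

Now sum over $n_1$. For each $g$ we have $\sum_{q\le X/g}(g/q)^{1/2}\le2X^{1/2}$. The number of possible $g\le X$ is at most

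$$\sum_g(X/g)^\varepsilon\le X^\varepsilon\prod_{p\mid P}(1-p^{-\varepsilon})^{-1}\ll(X|P|)^\varepsilon.$$

Since $0<|P|\le X^{O(1)}$, this proves (7) and the proposition. ∎

## 3. The twisted second moment

We first replace $\phi(t/T)$ by a band-limited weight. Fix a smooth function $\eta$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put

$$W(u)=\eta(u)\int_{\mathbb R}\phi(t/T)e^{-itu}\,dt,\qquad w(t)=\frac1{2\pi}\int_{\mathbb R}W(u)e^{itu}\,du.$$

Then $W(u)=\int w(t)e^{-itu}dt$, and integration by parts gives

$$W^{(j)}(u)\ll_{j,B}T^{1+j}(1+T|u|)^{-B}.\tag{8}$$

The function $w$ is entire, is a Schwartz function on $\mathbb R$, and satisfies $w(\pm i/2)\ll1$. The part of the Fourier transform removed by $\eta$ also satisfies (8), and is supported in $|u|\ge\frac12$. Hence

$$w(t)-\phi(t/T)\ll_BT^{-B}(1+|t|)^{-B}\qquad(t\in\mathbb R).\tag{9}$$

**Proposition 4.** *There is a smooth function $G$ on $\mathbb R\setminus\{0\}$ satisfying*

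$$\xi^jG^{(j)}(\xi)\ll_{j,c}T\,(T|\xi|)^{-c}\qquad\text{for all }j\ge0,\ c>0,\tag{10}$$

*such that, for all coprime $m,n\ge1$,*

$$\begin{aligned}\int_{\mathbb R}\frac{|\zeta(\frac12+it)|^2\,w(t)}{m^{1/2+it}\,n^{1/2-it}}\,dt={}&\frac1{mn}\int_{\mathbb R}\Big(\log\frac{|t|}{2\pi mn}+2\gamma\Big)w(t)\,dt\\&+\frac1{mn}\sum_{k\ne0}\tau(|k|)\,e\Big(\frac{k\overline n}{m}\Big)G\Big(\frac k{mn}\Big)+O\Big(\frac1m+\frac1n\Big).\end{aligned}$$

*Proof.* **The function $G$.** For $\Re z>-\frac12$ and real $v\notin[-1,0]$, put

$$f_z(v)=\big(v(v+1)\big)^{-1/2-z}\,W(u),\qquad u=\log(1+1/v).$$

Put $f_z=0$ on $[-1,0]$. Since $W$ has compact support, $f_z$ vanishes near $[-1,0]$ and is smooth on $\mathbb R$. On its support we have $|v+1|\asymp|v|$, $|u|\asymp1/|v|$ and $d^ju/dv^j\ll_j|v|^{-1-j}$. The chain rule and (8) give, locally uniformly in $z$,

$$f_z^{(j)}(v)\ll T|v|^{-1-2\Re z-j}(1+T/|v|)^{-B}\ll T(T+|v|)^{-1-2\Re z-j}.\tag{11}$$

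Let $G_z(\xi)=\int f_z(v)e(\xi v)\,dv$. For $\xi\ne0$ this converges as an improper integral. Integration by parts shows that it is holomorphic in $\Re z>-\frac12$ and decays rapidly as $|\xi|\to\infty$, locally uniformly in $z$. We take $G=G_0$.

To prove (10), use a smooth dyadic partition to split $f_0$ into pieces indexed by $Y=T,2T,4T,\dots$. The first piece is supported in $|v|\le T$, and the others in $|v|\asymp Y$. By (11), the $j$th derivative of each piece is $O(TY^{-1-j})$. Its Fourier transform $H_Y$ therefore satisfies $\xi^jH_Y^{(j)}(\xi)\ll T(1+Y|\xi|)^{-c}$. Summing over $Y$ gives (10).

**Dissection.** For $\Re z\ne\frac12$, let

$$Z(z)=\int_{\mathbb R}\frac{\zeta(\frac12+z+it)\,\zeta(\frac12+z-it)}{m^{1/2+z+it}\,n^{1/2+z-it}}\,w(t)\,dt.$$

We want to evaluate $Z(0)$. For $\Re z>\frac12$, expanding the zeta functions gives

$$Z(z)=\sum_{\substack{x,y\ge1\\ m\mid x,\ n\mid y}}(xy)^{-1/2-z}\,W\Big(\log\frac xy\Big).$$

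The terms with $x=y$ contribute $W(0)\zeta(1+2z)(mn)^{-1-2z}$. In the terms with $x<y$, replace $(x,y)$ by $(-x,-y)$, which leaves the summand unchanged. Then $h=x-y\ge1$ in every off-diagonal term, and either $y>0$ or $y<-h$. By Poisson summation, these terms add up to

$$\sum_{h\ge1}h^{-1-2z}\sum_{\substack{y\in\mathbb Z,\ n\mid y\\ y\equiv-h\ (m)}}f_z(y/h)=\frac1{mn}\sum_{h\ge1}h^{-2z}\sum_{j\in\mathbb Z}e\Big(\frac{jh\overline n}{m}\Big)G_z\Big(\frac{jh}{mn}\Big).$$

Separating $j=0$ and writing $k=jh$, we get

$$Z(z)=\frac{W(0)\zeta(1+2z)}{(mn)^{1+2z}}+\frac{\zeta(2z)G_z(0)}{mn}+\frac1{mn}\sum_{k\ne0}\Big(\sum_{h\mid k,\ h\ge1}h^{-2z}\Big)e\Big(\frac{k\overline n}{m}\Big)G_z\Big(\frac k{mn}\Big).\tag{12}$$

The sum over $k$ is holomorphic in $\Re z>-\frac12$. Since $v(v+1)=(2\sinh\frac u2)^{-2}$ and $|dv/du|=v(v+1)$, we also have

$$G_z(0)=\int_{\mathbb R}W(u)\,\big|2\sinh\tfrac u2\big|^{2z-1}du,\tag{13}$$

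which is holomorphic in $\Re z>0$.

**Continuation.** The integrand defining $Z(z)$ has poles only at $t=\pm i(z-\frac12)$. Move $z$ across the line $\Re z=\frac12$ at a non-real point, indenting the $t$-contour to avoid these two poles. Then return the contour to the real line. This shows that (12) holds for $0<\Re z<\frac12$ once we add to its left side the residue term

$$2\pi\zeta(2z)\Big(\frac{w(i(z-\frac12))}{m\,n^{2z}}+\frac{w(-i(z-\frac12))}{m^{2z}\,n}\Big).$$

At $z=0$ this term is $O(1/m+1/n)$.

**The main term.** Let $0<z<\frac14$. On the support of $W$ we have $|2\sinh\frac u2|^{2z-1}=|u|^{2z-1}+O(1)$ uniformly, and $\int|W|\ll1$. The Fourier transform of $|u|^{2z-1}$, as a tempered distribution, is $2\Gamma(2z)\cos(\pi z)|t|^{-2z}$. The functional equation reads

$$2\Gamma(2z)\cos(\pi z)\zeta(2z)=(2\pi)^{2z}\zeta(1-2z).$$

By (13), the first two terms on the right of (12) therefore add up to

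$$\frac1{mn}\int_{\mathbb R}\Big((mn)^{-2z}\zeta(1+2z)+\Big(\frac{|t|}{2\pi}\Big)^{-2z}\zeta(1-2z)\Big)w(t)\,dt+O\Big(\frac1{mn}\Big).$$

As $z\to0^+$, the bracket tends to $\log\frac{|t|}{2\pi mn}+2\gamma$, and dominated convergence applies. Letting $z\to0^+$ in the continued form of (12) proves the proposition. ∎

## 4. Proof of Theorem 1

By (9) and the trivial bound $\zeta(\frac12+it)\ll1+|t|$, we may replace $\phi(t/T)$ by $w(t)$ in both $I$ and $\mathcal M$ at a cost of $O(1)$. Expand $|A(\frac12+it)|^2$, write the two indices as $gm$ and $gn$ with $(m,n)=1$, and apply Proposition 4. Since $[gm,gn]=gmn$, the main terms add up to $\mathcal M+O(1)$. We obtain

$$I=\mathcal M+\sum_{g\le N}\frac{E_g}{g}+O(NT^\varepsilon),\tag{14}$$

where

$$E_g=\sum_{\substack{m,n\le N/g\\(m,n)=1}}\frac{a_{gm}\overline{a_{gn}}}{mn}\sum_{k\ne0}\tau(|k|)\,e\Big(\frac{k\overline n}{m}\Big)G\Big(\frac k{mn}\Big).$$

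If $|k|>N^{1/14}$, then

$$\frac{T|k|}{mn}\ge TN^{-27/14}\ge T^{1-27\theta/14},$$

which is a fixed positive power of $T$. So (10) with large $c$ gives $G(k/(mn))\ll T^{-10}k^{-2}$, and these terms contribute $O(1)$ to $E_g$.

Split the remaining $k$ by sign and into $O(\log T)$ ranges $K/2<|k|\le K$ with $1\le K\le N^{1/14}$. For $\xi>0$, Mellin inversion gives

$$G(\pm\xi)=\frac1{2\pi i}\int_{\Re s=\sigma}\widetilde G_\pm(s)\,\xi^{-s}\,ds,\qquad\widetilde G_\pm(s)=\int_0^\infty G(\pm\xi)\,\xi^{s-1}d\xi\ll\frac{T^{1-\sigma}}{|s|^2}.$$

To obtain the last bound, integrate by parts twice. Then use (10) with $c=\sigma/2$ for $\xi<1/T$, and with $c=2\sigma$ for $\xi\ge1/T$.

The contribution of one range to $E_g$ is thus

$$\frac1{2\pi i}\int_{\Re s=\sigma}\widetilde G_\pm(s)\sum_{\substack{m,n\le N/g\\(m,n)=1}}\frac{a_{gm}}{m^{1-s}}\,\frac{\overline{a_{gn}}}{n^{1-s}}\sum_{K/2<k\le K}\frac{\tau(k)}{k^s}\,e\Big(\pm\frac{k\overline n}{m}\Big)\,ds.$$

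The sequences in $m$ and $n$ each have $\ell^2$ norm $O(T^\varepsilon N^{\sigma-1/2})$. The coefficients in $k$ are $O(T^\varepsilon K^{-\sigma})$. Apply Proposition 3 with $X=N$ and with the roles of $m$ and $n$ interchanged. Since $\sigma\ge7/10$, the contribution is

$$\ll T^{1-\sigma+\varepsilon}\,N^{2\sigma-1}\,K^{7/10-\sigma}N^{19/20}\le T^{1-\sigma+\varepsilon}N^{2\sigma-1/20}.$$

Summing over the ranges of $k$, and over $g$ in (14), costs only logarithms. The term $O(NT^\varepsilon)$ in (14) is absorbed because $\sigma\le1$ and $2\sigma-1/20>1$. This proves Theorem 1. ∎
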